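# The dropping scale of the unintegrated gluon distribution to all orders in gluon recombination

Claude

*Autonomous unpublished manuscript*

## Abstract

The unintegrated gluon distribution of the Kimber–Martin–Ryskin scheme is derived analytically around its maximum from the modified DGLAP equation, including quarks, the running coupling, shadowing and antishadowing. The derivation applies at small $x$ and weak recombination. It holds to all orders in the ratio $U$ of the unshadowed peak height to the saturation level. We find that the drop toward low $k_t$ does not need a valence-like input: flat and logarithmically rising inputs give asymptotically the same dropping scale, while a power-like input freezes it. Recombination divides the height of the single-scale distribution by $1+U$ and multiplies its dropping scale $k_D^2$ by $e^U/(1+U)^2$. For $U\le1$ the dropping scale of a nucleus therefore lies below that of the proton, opposite to the $A^{1/3}$ growth of a saturation scale.

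## 1 Introduction

Unintegrated parton distribution functions (UPDFs) keep the transverse momentum $k_t$ of the parton. In many parameterizations the gluon UPDF has a maximum at a scale that grows with $1/x$, and it drops below that scale. Such a maximum is often identified with the saturation scale, so it is important to know what produces it.

The scheme of Kimber, Martin and Ryskin (KMR) [1] obtains UPDFs from the last step of a collinear evolution. Gluon recombination was added to that evolution in the GLR-MQ equation [2]. It was extended to the full $x$ range, with an antishadowing term, in the modified DGLAP (MD-DGLAP) equation [3].

Ruan and Zhu [4] combined the KMR scheme with the MD-DGLAP equation and a valence-like input [5]. Their numerical gluon distribution drops below a scale $k_D^2(x)$, and they suggested that the input, rather than saturation, may be responsible. They also found sizable nuclear shadowing, which they judged to be far from saturation. The MD-DGLAP equation has since been used in global fits [6], and these UPDFs have been compared with LHC multiplicities [7]. These studies, like the earlier Ref. [8], are numerical.

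Some ingredients of an analytic treatment are known. The saddle point of the linear DGLAP equation gives double asymptotic scaling [9], which has been used with a flat input to construct KMR distributions for protons and nuclei [10]. Linear evolution can also imitate geometric scaling in the HERA region [11]. On the nonlinear side, the GLR-MQ equation has been solved semiclassically [12], and $k_t$-independent solutions for the packing factor were studied in Ref. [13]. A shadowing factor of the form $1/(1+U)$ goes back to Schwimmer [14] and served as an input ansatz in Ref. [15]. To our knowledge, neither the shape of the maximum nor its displacement by recombination has been derived from the MD-DGLAP equation.

In this work we derive both. Let $\mu_0$ be the starting scale, $t_0=\ln(\mu_0^2/\Lambda^2)$, $\beta_0=11-2n_f/3$ and $Y=\ln(1/x)$. Define $t_*=\ln(k_*^2/\Lambda^2)$ by

$$t_*^2\ln\frac{t_*}{t_0}=cY,\qquad c=\frac{12}{\beta_0}. \tag{1}$$

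Let $F_*$ be the unshadowed value of $xg/k_t^2$ at $k_*$, and let $U$ be its ratio to the saturation level. As $x\to0$ with $U$ bounded, the single-scale distribution and the position of its maximum are

$$F(x,k_t^2)=F_*\left[\frac1{U+e^{\xi^2/2}}+o(1)\right],\qquad \xi=\frac{\ln(k_t^2/k_*^2)}{\sqrt{t_*}}, \tag{2}$$

$$k_D^2=\Lambda^2e^{t_*-1-b}\,\frac{e^U}{(1+U)^2}\,[1+o(1)],\qquad b=\frac{11+2n_f/27}{\beta_0}. \tag{3}$$

Equation (2) is uniform in $k_t\ge\mu_0$. The shape of the input enters only through $F_*$ and $U$.

As a first step, we solve the MD-DGLAP equation for the integrated distributions in Sec. 2. In Sec. 3 we obtain Eqs. (2) and (3) and their two-scale counterparts. Section 4 compares them with other parameterizations. The nuclear predictions and the range of validity are discussed in the last section.

## 2 Modified DGLAP equation

We take $n_f\ge1$ fixed and $\alpha_s=4\pi/(\beta_0t)$, with $t=\ln(k_t^2/\Lambda^2)$. The evolution variable is $s=\ln(t/t_0)$. The momentum densities $q=(\Sigma,G)^T$ of the quark singlet and the gluon are functions of $y=\ln(1/x')$ and vanish for $y<0$. A star between functions denotes convolution in $y$, and $\hat q(w)=\int dy\,e^{-wy}q(y)$. The MD-DGLAP equation reads

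$$\partial_sq=\Gamma*q+c\,\varepsilon(t)\;n*(\chi G^2),\qquad \varepsilon=\frac{27\pi}{4}\frac{\alpha_sK_A}{k_t^2}. \tag{4}$$

Here $\Gamma$ is the leading-order singlet kernel, with transform $\Gamma(w)=(2/\beta_0)\int_0^1dz\,z^wP(z)$. The recombination strength is $K_A=A^{1/3}K$, and $\chi$ restricts the recombining gluons to $y\ge\ln2$. With $z=e^{-y}$, the recombination functions of Ref. [4] give

$$n(y)=\mp\frac4{81}\begin{pmatrix}\frac1{48}z(2-z)^2(18-21z+14z^2)\\[2pt] \frac9{64}(2-z)(72-48z+140z^2-116z^3+29z^4)\end{pmatrix}. \tag{5}$$

The upper sign (shadowing) applies for $z<1$ and the lower sign (antishadowing) for $1<z<2$. For $z>2$, $n=0$. We use only the decomposition

$$n=-\begin{pmatrix}0\\1\end{pmatrix}\Theta(y)+n',\qquad |n'|\le Ce^{-y},\qquad n'=0\ \text{ for }y<-\ln2. \tag{6}$$

The kernels of Refs. [6,8] are thus covered as well, with another numerical factor in $\varepsilon$.

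Antishadowing couples $x'$ to $x'/2$, so the equation on a finite range must be closed. We set $\chi=0$ for $y>Y_m$, with any $Y_m$ in the range $Y+2\ln2\le Y_m\le Y+Ct_*$. The results do not depend on this choice. We return to the uncut equation at the end of Sec. 3.

The input $q_{\rm in}$ is non-negative, nonzero and bounded by a power of $1+y$. For $H=G_{\rm in}+\frac49\Sigma_{\rm in}$ we require

$$\omega^2\hat H''(\omega)\le C\hat H(\omega)\quad(0<\omega<1), \tag{7}$$

and we define $m(\omega)=-\omega\hat H'/\hat H$. Equation (7) makes $m$ and $\omega\,dm/d\omega$ bounded. It holds for valence-like inputs, including that of Ref. [4], for which $m\to0$ as $\omega\to0$. It also holds for flat inputs ($m\to1$) and for $H\sim y^p$ with $p>0$ ($m\to p+1$).

The subscript "lin" denotes the solution with $K_A=0$ and the same input. We put $s_*=\ln(t_*/t_0)$, $\omega_*=c/t_*$, $\rho_*=t_*s_*$ and

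$$F_*=\frac{G_{\rm lin}(Y,t_*)}{k_*^2},\qquad F_s=\frac4{27\pi\alpha_s(k_*^2)K_A},\qquad U=\frac{F_*}{F_s}. \tag{8}$$

The saturation level $F_s$ is the value of $G/k_t^2$ at which the leading splitting and recombination terms cancel. Throughout, $U\le U_0$ with $U_0$ arbitrary but fixed. All estimates refer to $x\to0$ and are uniform in such $K_A$. The constants $C$ do not depend on $x$ or $K_A$.

### Linear evolution

The linear evolution operator $E(s)$ has the transform $e^{s\Gamma(w)}$. It preserves positivity, because the real kernels are non-negative and the virtual terms are diagonal [16]. Near $w=0$, the eigenvalues of $\Gamma(w)$ and the leading eigenvector are

$$\gamma_+=\frac cw-b+O(w),\qquad \gamma_-=O(1),\qquad v=\Big(\frac{n_fw}9+O(w^2),\,1\Big)^T. \tag{9}$$

The projectors are analytic at $w=0$, where the leading one selects $G+\frac49\Sigma$. Near the imaginary axis and away from $w=0$, the off-diagonal entries of $\Gamma$ are bounded, while the real parts of the diagonal entries fall like $-\ln|w|$. Hence $\|e^{s\Gamma}\|\le e^{Cs}(1+|w|)^{-s/C}$ there.

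We need the saddle point of Ref. [9] with an error bound on its derivative. Take $t_*/2\le t\le2t_*$ and $Y/2\le y\le2Y$. Put $\omega=\sqrt{cs/y}$ and $\rho=\sqrt{csy}$, and invert the transform along $w=\omega(1+i\nu)$. The main exponent is

$$wy+\frac{cs}w=2\rho-\frac{\rho\nu^2}{1+i\nu}.$$

Since $\rho$ is of order $t_*s_*$, the region $|\nu|>1$ and the $\gamma_-$ term are relatively $O(e^{-\rho/3})$. For $|\nu|\le1$, Eq. (7) shows that the rest of the integrand, divided by its value at $\nu=0$, is $1-i[m+O(s\omega)]\nu+O(\nu^2)$. Gaussian integration gives

$$G_{\rm lin}=\frac{\omega\hat H(\omega)}{\sqrt{4\pi\rho}}\,e^{2\rho-bs}\,[1+O(t_*^{-1/2})]. \tag{10}$$

The same integration gives the averages $\langle\nu\rangle=i(3-2m)/(4\rho)$ and $\langle\nu^2\rangle=1/(2\rho)$, with errors $O(\rho^{-3/2}+s\omega/\rho)$. The logarithmic derivative is the average of $\gamma_+(w)$, so

$$\partial_s\ln G_{\rm lin}=\frac c\omega-b+\frac{1-2m}{4s}+O(t_*^{-1/2}). \tag{11}$$

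We now compare with an exponential solution. With $\gamma=\gamma_+(\omega_*)=t_*-b+O(1/t_*)$, define

$$\eta=\omega_*(y-Y),\qquad \theta=t_*(s-s_*),\qquad \Phi=G_{\rm lin}(Y,t_*)\,e^{\eta+\gamma\theta/t_*}. \tag{12}$$

Then $\Phi v$, with $v=v(\omega_*)>0$, solves the linear equation on the whole $y$ axis. For all $y$, component by component,

$$\begin{aligned}&q_{\rm lin}\le t_*^C\,\Phi v&&(t\ge t_0),\\ &q_{\rm lin}\le C\Phi v,\qquad |(\partial_s-\gamma)q_{\rm lin}|\le C\sqrt{t_*/s_*}\;\Phi v&&(t\ge t_*/2).\end{aligned} \tag{13}$$

The first line holds at $t_0$ by Eq. (10) and the bound on the input. The second holds at $t_*/2$, as one sees by taking absolute values in the inversion integral along $\mathrm{Re}\,w=\omega_*$. There $|\gamma_+(w)-\gamma|\le Ct_*|\nu|$, and the Gaussian width is $\rho_*^{-1/2}$. Positivity carries the bounds to all larger $t$, since $(\partial_s-\gamma)q_{\rm lin}$ also solves the linear equation.

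We call a region $|\eta|\le L$, $|\theta|\le L\sqrt{t_*}$, with $L$ fixed, a *window*. The ratio $V_{\rm lin}=G_{\rm lin}/\Phi$ satisfies

$$V_{\rm lin}\to1\ \text{ in every window},\qquad \partial_sV_{\rm lin}=o(1+|\eta|+|\theta|)\ \text{ for }t\ge t_*/2. \tag{14}$$

Indeed, in a window Eq. (10) gives $\ln V_{\rm lin}=-(\sqrt{\rho_*+\eta}-\sqrt{\rho_*+\theta})^2+o(1)$, which tends to zero. The second statement follows from Eq. (11) if $|\eta|,|\theta|\le\sqrt{t_*}$, because $c/\omega=t_*[(\rho_*+\eta)/(\rho_*+\theta)]^{1/2}$. Elsewhere it follows from Eq. (13).

The local strength of recombination is

$$u=\varepsilon\Phi=Ue^\eta\phi,\qquad \phi=(t/t_*)^{\gamma-1}e^{t_*-t}. \tag{15}$$

Uniformly in $t$, we have $\phi=e^{-\xi^2/2}+o(1)$ and $|\partial_\theta\phi|\le Ct_*^{-1/2}$. Outside $t_*/2\le t\le2t_*$, we have $\phi\le e^{-t_*/10}$. Thus the powers of $t_*$ allowed by Eq. (13) at early times are harmless whenever they are multiplied by $u$.

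### Recombination corrections

Put $V=G/\Phi$, and let $\chi$ also vanish for $s<0$. The integral form of Eq. (4) is

$$\frac q\Phi=\frac{q_{\rm lin}}\Phi-J\circ(\chi uV^2),\qquad (J\circ N)(\eta,\theta)=\int J(d\zeta,d\tau)\,N(\eta-\zeta,\theta-\tau). \tag{16}$$

Here $J=(J_\Sigma,J_G)^T$ is the measure $-c\,e^{-\gamma\sigma-\omega_*y}[E(\sigma)*n]\,dy\,d\sigma$, written in the variables $\zeta=\omega_*y$ and $\tau=t_*\sigma\ge0$. Its transform is

$$\int J\,e^{-p\zeta-\kappa\tau}=-c\,[\gamma+\kappa t_*-\Gamma(w)]^{-1}\hat n(w),\qquad w=(1+p)\omega_*. \tag{17}$$

Write $J_G=j+j'$, following the two terms in Eq. (6). The measure $j$ is positive and supported in $\zeta\ge0$. For fixed $p>0$ and $\kappa>-p/(1+p)$, Eq. (9) shows that its transform tends to $1/[p+\kappa(1+p)]$.

The transforms of $|j'|$ and $|J_\Sigma|$ are $O(\omega_*)$. The reason is that the matrix in Eq. (17) is $O(1/t_*)$, its $\Sigma G$ entry is $O(1/t_*^2)$, and the transform of $|n'|$ is bounded.

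By the continuity theorem for Laplace transforms, the $\zeta$ distributions of $j$ and $\tau j$ tend to $d\zeta$ and $(1+\zeta)d\zeta$. Exponential moments in $\tau$ stay bounded, since $\kappa$ may be negative. Also,

$$u(\eta-\zeta,\theta-\tau)=e^{-\zeta}\big[u(\eta,\theta)+O(\tau t_*^{-1/2})\big].$$

Hence, for a smooth $g$ with $g(0)=0$, uniformly in $\theta$ and in $\eta\le\eta_m=\omega_*(Y_m-Y)$,

$$\begin{aligned}j\circ g(u)&=\int_0^\infty d\zeta\,g(ue^{-\zeta})+o(1),\\ j\circ[\theta g(u)]&=\int_0^\infty d\zeta\,(\theta-1-\zeta)\,g(ue^{-\zeta})+o(1+|\theta|).\end{aligned} \tag{18}$$

We also need a stability estimate. For each fixed $p\ge1$ and small $x$, the transforms above give $\int(1+\tau)e^{-p\zeta}|J_G|\le4/p$. Given $B>0$, choose $p>1$ with $4Be^{\eta_m}/(1+p)\le\frac14$. Then choose $M$ with $4Be^\eta\le\frac12+\frac14Me^{p\eta}$ for all $\eta$. The weight $\psi=1+Me^{p\eta}$ is bounded for $\eta\le\eta_m$, and there

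$$\int(1+\tau)\,|J_G|\;Be^{\eta-\zeta}\,\psi(\eta-\zeta)\le\tfrac12\psi(\eta). \tag{19}$$

Consequently, if $|\beta|\le Be^\eta$, the map $Z\mapsto J_G\circ(\chi\beta Z)$ has norm at most $1/2$. This is true both for the norm $\sup|Z|/\psi$ and for the norm $\sup|Z|/[(1+|\theta|)\psi]$.

Now write $V=\bar V+Z$ with $\bar V=V_{\rm lin}-u/(1+u)$. Equation (16) becomes

$$Z=Z_0-J_G\circ[\chi u(2\bar V+Z)Z],\qquad Z_0=\frac u{1+u}-J_G\circ(\chi u\bar V^2).$$

For $\eta\le\eta_m$ we have $\chi u\bar V^2=u/(1+u)^2+o(e^{\eta/2})$. Inside a window this is Eq. (14). Outside a large window both terms are small multiples of $e^{\eta/2}$, by Eqs. (13) and (15). The integral of $u/(1+u)^2$ in Eq. (18) equals $u/(1+u)$, and therefore $Z_0\to0$ uniformly.

Take $B\ge e^{-\eta}u(2|\bar V|+2)$. By Eq. (19), the equation for $Z$ is a contraction on the ball $|Z|\le\psi/\sup\psi$, and its solution tends to zero. Thus, for small $x$, Eq. (4) has a solution for all $t\ge t_0$, and uniformly

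$$V=V_{\rm lin}-\frac u{1+u}+o(1),\qquad \frac\Sigma\Phi=\frac{\Sigma_{\rm lin}}\Phi+O(\omega_*). \tag{20}$$

It is the only locally bounded solution, because the nonlinear term is locally Lipschitz on a finite $y$ range. In a window, $V\to1/(1+u)$.

The maximum is very flat, so locating it requires the slope of $V$ as well. Fix $0<h\le1$ and define

$$N_h(\eta,\theta)=N(\eta,\theta+h),\qquad \Delta N=\frac{t_*}h(N_h-N),\qquad \vartheta=\theta+1+b+\frac h2.$$

For $|\theta|\le t_*$, Eq. (15) gives $\Delta\phi=-\phi\,[\vartheta+O((1+\theta^2)/t_*)]$. For larger $|\theta|$, both $\Delta\phi$ and $\vartheta\phi$ are exponentially small. Hence

$$\Delta\phi=-\vartheta\phi+o(1+|\theta|). \tag{21}$$

Since $\Delta$ commutes with $J\circ$, the function $X=\Delta(V-V_{\rm lin})$ obeys $X=-J_G\circ\Delta(\chi uV^2)$. By Eqs. (14), (20) and (21),

$$\Delta(\chi uV^2)=-\frac{\vartheta u}{(1+u)^2}+\chi u(V+V_h)X+o\big(e^{\eta/2}(1+|\theta|)\big). \tag{22}$$

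The boundary term at $s=0$ is exponentially small and is included in the error. Moreover, $\chi u(V+V_h)=2u/(1+u)+o(e^{\eta/2})$. We claim that

$$X=\frac{\vartheta u}{(1+u)^2}+X_0(u)+o(1+|\theta|),\qquad X_0=-\frac{2\ln(1+u)}{(1+u)^2}. \tag{23}$$

To check this, insert the explicit terms of Eq. (23) in Eq. (22). Up to the stated error, the right-hand side becomes $\vartheta N_1+N_0$, with

$$N_1=\frac{u(u-1)}{(1+u)^3},\qquad N_0=-\frac{4u\ln(1+u)}{(1+u)^3}. \tag{24}$$

With argument $ue^{-\zeta}$, the integrals over $\zeta>0$ are

$$\int N_1=-\frac u{(1+u)^2},\qquad \int\zeta N_1=-\frac u{1+u},\qquad \int N_0=-X_0-\frac u{(1+u)^2}-\frac u{1+u}.$$

Therefore $-\int[(\vartheta-1-\zeta)N_1+N_0]=\vartheta u/(1+u)^2+X_0$. By Eq. (18), the explicit terms solve the linear equation for $X$ with a residual $o(1+|\theta|)$. The function $X$ is bounded for each $x$, so Eq. (19) with the weight $(1+|\theta|)\psi$ proves Eq. (23).

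## 3 Unintegrated parton distributions

The two-scale gluon distribution of Ref. [4] is

$$f_g=\frac{T_g}t\left\{\frac2{\beta_0}\int_x^{z_{\max}}dz\,\big[P_{gq}(z)\Sigma+P_{gg}(z)G\big]+c\,\varepsilon\;n_G*(\chi G^2)\right\}. \tag{25}$$

The densities in the integral are taken at $x/z$, and $z_{\max}=\mu/(\mu+k_t)$. The Sudakov factor obeys $T_g\le1$ and is set to one for $k_t\ge\mu$. The scale in the recombination term is $k_t^2$, as in Ref. [7].

To separate the effect of the input from that of $T_g$, Ref. [4] introduced the single-scale distribution $F=f_g(x,k_t^2,\mu^2=k_t^2)/k_t^2$. We denote by $k_D$ any point where $F$ attains its maximum over $k_t\ge\mu_0$, and we examine four cases.

**(i) Linear evolution, with an input obeying Eq. (7).** The last emission multiplies the Laplace integrand by the row vector

$$r(w)=\frac2{\beta_0}\int_0^{1/2}dz\,z^w(P_{gq},P_{gg})=\frac cw\Big[\Big(\frac49,1\Big)+O(w)\Big].$$

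The extra factor $1/(1+i\nu)$ replaces $m$ by $m+1$ in the derivation of Eq. (11). Including the prefactor $1/(tk_t^2)$, we obtain for $t_*/2\le t\le2t_*$

$$t\,\partial_t\ln F_{\rm lin}=\sqrt{\frac{cY}s}-t-1-b-\frac{1+2m}{4s}+O(t_*^{-1/2}). \tag{26}$$

Outside this interval, $F_{\rm lin}\le t_*^CF_*\phi$ is exponentially smaller than $F_{\rm lin}(x,k_*^2)\simeq F_*$. Inside it, the explicit terms in Eq. (26) decrease with slope at most $-1+o(1)$. Hence $\ln(k_D^2/\Lambda^2)$ lies within $O(t_*^{-1/2})$ of the root of

$$\sqrt{\frac{cY}s}=t+1+b+\frac{1+2m(\sqrt{cs/Y})}{4s}. \tag{27}$$

This root is $t_*-1-b+O(1/s_*)$ for every admissible input. Replacing a valence-like input ($m=O(\omega)$) by a flat one ($m=1+O(\omega)$) at the same $\mu_0$ multiplies $k_D^2$ by

$$\exp\big[-1/(2s_*+1)+O(t_*^{-1/2})\big],$$

which tends to one. The valence-like form is therefore not the origin of the drop.

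**(ii) Linear evolution, with a power-like input.** Suppose instead that $e^{-\lambda y}q_{\rm in}$ is bounded and tends to a nonzero vector $q_\infty\ge0$, with $\lambda>0$. Dominated convergence gives

$$x^\lambda F_{\rm lin}\to\frac{r(\lambda)\,e^{s\Gamma(\lambda)}q_\infty}{t\,k_t^2}. \tag{28}$$

Positivity also bounds $x^\lambda F_{\rm lin}$ by $Ct^C/k_t^2$ for all $x$. Thus $k_D$ stays bounded as $x\to0$. If $q_\infty\propto v(\lambda)$, the limiting shape is $t^{\gamma_+(\lambda)-1}e^{-t}$, which has no drop at all when $\gamma_+(\lambda)\le t_0+1$. Among these inputs, the dropping scale grows without bound precisely when there is no power growth.

**(iii) Evolution with recombination.** We return to the inputs of Sec. 2 and set $\eta=0$, so that $u=U\phi$. Equation (25) gives $F=F_*\phi\Psi$, with

$$\Psi=\int_0^\infty d\zeta\,e^{-\zeta}\,[V-\chi uV^2](-\zeta,\theta)+\delta\Psi. \tag{29}$$

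The integral comes from the term $6/z$ in $P_{gg}$ and the first term of Eq. (6). The remainder $\delta\Psi$ contains kernels of total weight $O(\omega_*)$ acting on $V$ and $\chi uV^2$, and a kernel of weight $O(1)$ acting on $\Sigma/\Phi$. By Eqs. (13) and (20), $\delta\Psi=O(\omega_*)$ for $t\ge t_*/2$.

In a window, Eq. (20) now gives

$$\Psi\to\int_0^\infty\frac{e^{-\zeta}\,d\zeta}{(1+ue^{-\zeta})^2}=\frac1{1+u}.$$

Outside a large window $\phi\Psi$ is small. Hence $F/F_*=\phi/(1+U\phi)+o(1)$ uniformly in $k_t$, which is Eq. (2). In particular, every maximum has $\xi\to0$, and there $u\to U$.

We next apply $\Delta$ to Eq. (29) for $|\theta|\le\sqrt{t_*}$. Equations (13), (16) and (22) give

$$\Delta(\Sigma/\Phi)=O(\omega_*)\big(\sqrt{t_*/s_*}+1+|\theta|\big),$$

so $\Delta\delta\Psi=o(1+|\theta|)$. Using Eqs. (14), (23) and (24), we find, up to $o(1+|\theta|)$,

$$\Delta\Psi=\frac1u\int_0^udu'\left[\frac{\vartheta u'}{(1+u')^2}+X_0-\vartheta N_1-N_0\right]=\frac{(\vartheta+1)u-2\ln(1+u)}{(1+u)^2}.$$

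Combining this with Eq. (21) yields

$$\Delta F=\frac{F_*\phi}{(1+u)^2}\big[-\vartheta+u-2\ln(1+u)+o(1+|\theta|)\big]. \tag{30}$$

At a maximum $\theta_D$ we have $\Delta F(\theta_D)\le0\le\Delta F(\theta_D-h)$. Therefore

$$\big|\theta_D+1+b-U+2\ln(1+U)\big|\le\frac h2+o(1+|\theta_D|).$$

It follows that $\theta_D$ is bounded, and so $\ln(k_D^2/k_*^2)=\theta_D+o(1)$. Since $h$ is arbitrary, Eq. (3) is proved.

**(iv) The two-scale distribution.** Put $a=z_{\max}^{\omega_*}$ and $\ell=-\omega_*\ln(1-z_{\max})$. The angular cut restricts the $V$ term of Eq. (29) to $\zeta>-\ln a$. The term $6/(1-z)$ in $P_{gg}$ adds $\ell V$, up to $o(1+\ell)$. In a window we thus have, for any $\mu$,

$$\frac{f_g}{k_t^2}=T_gF_*\phi\left[\frac{1+\ell}{1+u}+\frac1u\ln\frac{1+au}{1+u}+o(1+\ell)\right]. \tag{31}$$

At fixed $\mu$ the window eventually lies above $\mu$. Then $T_g=1$, $\ell\to0$ and $a\to e^{-c/2}$. Equation (31) becomes $F_*S(u)/U$, where

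$$S=\ln\frac{1+au}{1+u}+\frac u{1+u},\qquad S'=\frac{a+(2a-1)u}{(1+au)(1+u)^2}.$$

Assume $(1-2a)U_0<a$, which is automatic for $n_f\le3$. Then $S$ increases on $[0,U_0]$, and the argument of case (iii) applies. The only new term comes from the moving lower limit of the integral, with $\Delta(-\ln a)\to c/2$. The maximum $k_{D,\mu}$ of $f_g/k_t^2$ therefore satisfies

$$\ln\frac{k_{D,\mu}^2}{\Lambda^2}-(t_*-1-b)=\frac{\int_0^{aU}X_0\,du-\int_0^UN_0\,du-\frac c2\frac{aU}{1+aU}}{U\,S'(U)}+o(1). \tag{32}$$

The fraction equals $-c/2-[a+c/(2a)]U+O(U^2)$. Weak recombination lowers this scale too.

Finally, we show that Eqs. (2) and (3) are not artifacts of the cut at $Y_m$. Consider any solution of the uncut equation with $0\le G\le C_\delta e^{\delta y}$ for every $\delta>0$, on bounded intervals of $t$. We do not claim that such a solution always exists.

Integrate the gluon component of Eq. (16) over all $\eta$. By Eq. (9), $J_G$ has weight $1+O(\omega_*)$ per unit $\tau$. By Eq. (10), $\int V_{\rm lin}\,d\eta=O(\sqrt{\rho_*})$. Since $V\ge0$, it follows that

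$$\iint\chi uV^2\,d\eta\,d\theta\le C\sqrt{\rho_*}.$$

Dropping the positive measure $j$ from Eq. (16) gives

$$V\le V_{\rm lin}+|j'|\circ(\chi uV^2). \tag{33}$$

The density of $|j'|$ in $(\zeta,\tau)$ is bounded, because $n'$ is bounded. Thus $V\le V_{\rm lin}+C\sqrt{\rho_*}$. Two insertions into Eq. (33) improve the last term, first to $Cs_*e^\eta$ and then to $C\omega_*(e^\eta+s_*^2e^{3\eta})$.

The region beyond $Y_m$ acts only through $j'$, and it reaches back by at most $\ln2$. By Eq. (19), $V$ differs from the cut solution by $O(\omega_*)$ for $y\le Y_m$. Applying Eq. (19) again on $y\le Y_m-\ln2$ reduces the difference to $O(\omega_*^2)$. Hence $\Psi$ changes by $O(\omega_*^2)$ and $\Delta\Psi$ by $O(\omega_*)$, and both results are unchanged.

## 4 Comparisons with other parameterizations of UPDFs

The analytic KMR distributions of Ref. [10] use linear evolution from a flat input. Case (i) shows that flat inputs share their asymptotic dropping scale with valence-like ones,

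$$\ln\frac{k_D^2}{\Lambda^2}\simeq\sqrt{\frac{2cY}{\ln Y}}.$$

A low-$k_t$ drop of the gluon at very small $x$ therefore does not discriminate between these two kinds of input. Its continued motion with $x$ does discriminate against a power-like input.

The saturation model of Golec-Biernat and Wüsthoff (GBW) [17] has $F\propto(k_t^2/Q_s^2)\,e^{-k_t^2/Q_s^2}$. Its maximum is at $Q_s^2$, and its width in $\ln k_t^2$ does not depend on $x$. From Eq. (2), our full width at half maximum is

$$2\sqrt{2t_*\ln(2+U)}\;[1+o(1)]. \tag{34}$$

This grows without bound, so the normalized distribution cannot be a function of $k_t^2/Q^2(x)$ alone for any scale $Q(x)$. Geometric scaling, which was not evident in the numerical results of Ref. [4], is thus excluded around the maximum in this regime.

For large $u$, Eq. (20) gives $G\simeq1/\varepsilon\propto k_t^2/\alpha_s$ in a window. This agrees in form with the nuclear plateau found numerically in Ref. [8], whose height grows almost linearly with the scale.

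The effective anomalous dimension at the maximum is close to one. DGLAP and resummed BFKL evolution differ there [18]. Our results are statements about the KMR scheme with the MD-DGLAP equation, and they do not include BFKL corrections.

## 5 Prediction of UPDFs for the nuclear target

Following Ref. [4], we use the same input for the proton and the nucleus. Then $U_A=A^{1/3}U_p$, and Eq. (2) gives, at bounded $\xi$ and up to $o(1)$,

$$\frac{F_A}{F_p}=\frac{1+U_pe^{-\xi^2/2}}{1+U_Ae^{-\xi^2/2}},\qquad \frac{F_A}{F_{\rm lin}}+\frac{F_A}{F_s}=1. \tag{35}$$

The first relation shows that shadowing is strongest at the maximum and fades on both sides. The drop toward low $k_t$ is therefore an effect of the linear evolution, even when the top of the distribution is strongly shadowed. This establishes the suggestion of Ruan and Zhu that the drop is not caused by saturation.

The second relation measures the distance from saturation. The fraction of gluons removed by recombination equals the fraction of the saturation level that has been reached. A distribution shadowed by one half is half saturated, so near the maximum, strong shadowing cannot be far from saturation.

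Equation (3) predicts

$$\frac{k_D^2(A)}{k_D^2(p)}=e^{U_A-U_p}\left(\frac{1+U_p}{1+U_A}\right)^2[1+o(1)]. \tag{36}$$

The function $e^U/(1+U)^2$ falls from $1$ to $e/4$ at $U=1$, and it returns to $1$ only near $U=2.5$. For $0<U_p<U_A\le1$ the nuclear maximum thus lies at lower $k_t$ than that of the proton. A maximum tied to $Q_s^2\propto A^{1/3}$ moves the other way.

One can also eliminate $U$ in favor of the shadowing ratio $R=F/F_{\rm lin}$ at the maximum. This leaves the parameter-free limit

$$\frac{k_D^2}{k_{D,\rm lin}^2}=R^2e^{1/R-1}. \tag{37}$$

The range of these predictions is limited in two ways. First, Eqs. (8) and (10) give

$$\ln U=\ln(K_A/\Lambda^2)+t_*(2s_*-1)+O(\ln t_*).$$

The limit taken here therefore describes small $K_A/\Lambda^2$, from the dilute region through the onset of saturation. It does not cover $x\to0$ at fixed $K_A$, where $U\to\infty$.

Second, the convergence is slow. For $n_f=3$, $\Lambda=0.2$ GeV, $\mu_0^2=0.34$ GeV$^2$ and $x=10^{-6}$, Eq. (1) gives only $t_*\approx4.8$ and $s_*\approx0.8$. At such $x$, Eq. (27) is preferable to its limiting form. With $m=0$ it gives $k_D^2\approx1.3$ GeV$^2$, in the perturbative range noted in Ref. [4]. We have not bounded the errors at this value of $x$.

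In summary, the KMR gluon distribution around its maximum has been obtained from the MD-DGLAP equation to all orders in $U$, in the limit of small $x$ and weak recombination. Its drop toward low $k_t$ comes from linear evolution and occurs at asymptotically the same scale for valence-like, flat and logarithmic inputs. Recombination lowers the single-scale maximum by the factor $1/(1+U)$ and shifts $k_D^2$ by the factor $e^U/(1+U)^2$. The initial direction of this shift distinguishes the dropping scale from a saturation scale.
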